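\documentclass[12pt]{amsproc}

\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathscr{E}}
\newcommand{\Lb}{\mathscr{L}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\lspace}{(\E,\Lb,\B)}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Pa}{\mathsf{P}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Diagonals of arbitrary labelled spaces]{The diagonal C*-subalgebra and the tight spectrum of an arbitrary labelled space}
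\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boava, de Castro and Mortari identified the spectrum of the diagonal C*-subalgebra of a labelled space with the tight spectrum of an inverse semigroup, assuming that the labelled space is weakly left-resolving and closed under relative complements. We compute both spaces for every labelled space. The tight spectrum is always a closed subspace of the spectrum of the diagonal, and we give a necessary and sufficient combinatorial condition for equality. We also find the Cuntz--Krieger type relation under which equality holds with no hypothesis. Without that relation, the inclusion can be any inclusion of non-empty compact metrizable zero-dimensional spaces.
\end{abstract}

\maketitle

\section{Introduction}

A combinatorial C*-algebra usually comes with two topological spaces. One is the spectrum of its diagonal subalgebra, which depends on the relations chosen to define the algebra. The other is Exel's \emph{tight spectrum} \cite{Exel}, which depends only on a semilattice of idempotents. When they agree, one has good evidence that the relations are the right ones.

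For the labelled spaces $\lspace$ of Bates and Pask \cite{BP}, this comparison was made by Boava, de Castro and Mortari. They attached an inverse semigroup $S$ to each weakly left-resolving labelled space \cite{BCM1}. They then proved \cite[Theorem 6.9]{BCM2} that the spectrum $\wh\Delta$ of the diagonal is homeomorphic to the tight spectrum $\T$ of $S$, provided that the space is also \emph{normal}, that is, $\B$ is closed under relative complements. The theorem was later upgraded to a groupoid model \cite{BCM3}, and there are versions for Boolean dynamical systems \cite{COP} and generalized Boolean dynamical systems \cite{CK2}. All of these use relative complements, and so does the description of the tight filters in \cite[Theorem 6.7]{BCM1}.

Normality is not part of the definition in \cite{BP}, and adding complements to $\B$ can destroy the weakly left-resolving property \cite{BE}. Without normality the gauge-invariant uniqueness theorem can fail \cite{BPW}. For this reason Bates, Carlsen and Pask proposed a modified algebra for non-normal spaces in the appendix of \cite{BCP}. As far as we know, neither algebra has been compared with the tight spectrum in that setting.

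Our goal is to settle the comparison with neither hypothesis. For an arbitrary labelled space we describe $\wh\Delta$ (Theorem \ref{thm:diagonal}) and locate $\T$ inside it (Theorem \ref{thm:tight}). The two spaces need not be homeomorphic, so the theorem of \cite{BCM2} does not extend verbatim. We prove two statements in its place. First, after one defining relation is strengthened, the spectrum of the diagonal is $\T$ for \emph{every} labelled space (Theorem \ref{thm:relations}). Second, for the original relations we characterize exactly when $\wh\Delta=\T$, and we show that this is equivalent to gauge-invariant uniqueness (Theorem \ref{thm:criterion}). For instance, suppose that the space is weakly left-resolving, with a finite alphabet and no sinks. The criterion then says that, for all $A,B\in\B$, either one of the sets $r(A,\alpha)\setminus r(B,\alpha)$ contains a non-empty member of $\B$, or these sets are empty for all long enough words $\alpha$.

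Sections 2 and 3 fix the terminology and the C*-algebras. In Section 4 we introduce a space of paths made of prime filters, and in Section 5 we use it to build representations and describe the gauge-invariant quotients. Section 6 computes $\wh\Delta$, and Section 7 contains the main results. Section 8 gives non-normal classes in which the criterion holds, examples in which it fails, and a theorem showing that the pair $\T\subseteq\wh\Delta$ can be prescribed.

Several of our tools come from earlier work. Using prime filters for a distributive lattice is Stone--Priestley duality \cite{Pri}, and the representation in Section 5 is modelled on that of \cite{BCM2}. The analysis of ideals there follows a familiar pattern; in the weakly left-resolving case it could also be extracted from \cite{Kat2,CK1}. Co-universal properties like the one in Theorem \ref{thm:relations} appear in \cite{Kat2,Sta2}. Exel and Steinberg \cite{ES} found, for inverse hulls of subshifts, that a tight C*-algebra can differ from the algebras previously attached to the same object.

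\section{Preliminaries}

\subsection{Labelled spaces}

A \emph{labelled graph} is a directed graph $\E=(\E^0,\E^1,r,s)$ with a surjection $\Lb:\E^1\to\A$ onto an alphabet. No countability is assumed. We write $\A^*$ for the finite words, including the empty word $\omega$, and $\alpha_{i,j}=\alpha_i\cdots\alpha_j$. Two words are \emph{comparable} if one is a beginning of the other.

For $A\subseteq\E^0$ and $\alpha\in\A^*$, let $r(A,\alpha)$ be the set of ranges of paths labelled $\alpha$ with source in $A$. Thus $r(A,\omega)=A$, and $r(A,\alpha)=\emptyset$ if $\alpha$ labels no path. Put $r(\alpha)=r(\E^0,\alpha)$ and $\Lb(A\E^1)=\{a\in\A\mid r(A,a)\ne\emptyset\}$. The map $r(\cdot,\alpha)$ preserves unions, and $r(r(A,\alpha),\beta)=r(A,\alpha\beta)$.

A family $\B$ of subsets of $\E^0$ is \emph{accommodating} if it contains $\emptyset$ and every $r(\alpha)$ with $\alpha\neq\omega$, and is closed under finite unions, finite intersections and the maps $r(\cdot,\alpha)$. Then $\lspace$ is a \emph{labelled space}. It is \emph{weakly left-resolving} if each $r(\cdot,\alpha)$ preserves intersections of members of $\B$. This holds if the labelled graph is \emph{left-resolving}, meaning that edges with the same range have different labels. Unless we say otherwise, $\lspace$ is arbitrary and the letters $A,B,C,D$ denote members of $\B$.

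We call $A$ \emph{regular} if $\Lb(A\E^1)$ is finite and $A$ contains no non-empty member of $\B$ consisting of sinks. Finite unions of regular sets are regular, and $\emptyset$ is regular.

\subsection{Filters and characters}

Let $E$ be a semilattice with $0$. A \emph{filter} is a non-empty subset of $E\setminus\{0\}$ that is closed upwards and under meets. We identify filters with their indicator functions, the \emph{characters}, and give the set $\wh E_0$ of filters the topology of pointwise convergence.

A finite set of elements below $e$ is a \emph{cover} of $e$ if every non-zero $f\le e$ has non-zero meet with one of them. A filter is \emph{tight} if it meets every finite cover of each of its elements. By \cite[Theorem 12.9]{Exel}, the set $\wh E_{tight}$ of tight filters is the closure of the set of ultrafilters (maximal filters).

We shall recognize tight filters through the following consequence of that theorem.

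\begin{lemma}\label{lem:abstract}
Let $K$ be a locally compact Hausdorff space, and let $K_e$, $e\in E$, be compact open sets that cover $K$ and separate its points. Suppose that $K_{e\wedge f}=K_e\cap K_f$, and that $K_e=\emptyset$ if and only if $e=0$. Then $\xi\mapsto\{e\mid\xi\in K_e\}$ identifies $K$ with a closed subspace of $\wh E_0$ containing $\wh E_{tight}$. Moreover:
\begin{enumerate}[(i)]
\item $\wh E_{tight}$ is the smallest closed subset of $K$ that meets every non-empty $K_e$;
\item an open subset of $K$ meets $\wh E_{tight}$ if and only if it contains a non-empty $K_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map is continuous and injective. The open sets $\{\eta\mid e\in\eta\}$ cover $\wh E_0$ and have compact preimages, so the map is a closed embedding. If $\eta$ is an ultrafilter, then $\bigcap_{e\in\eta}K_e$ is non-empty by compactness. Any of its points is a filter containing $\eta$, so the intersection is $\{\eta\}$. Hence $K$ contains all ultrafilters, and therefore contains $\wh E_{tight}$.

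Every $e\ne0$ belongs to an ultrafilter, so $\wh E_{tight}$ meets every non-empty $K_e$. If another closed set has this property, the first paragraph applies to it in place of $K$. This proves (i) and one direction of (ii). An open set meeting $\wh E_{tight}$ contains an ultrafilter $\eta$. It thus contains the directed intersection $\bigcap_{e\in\eta}K_e$, and by compactness it contains one of these $K_e$.
\end{proof}

\subsection{The inverse semigroup of a labelled space}

When $\lspace$ is weakly left-resolving, the inverse semigroup $S$ of \cite{BCM1} consists of $0$ and the triples $(\alpha,A,\beta)$ with $\emptyset\ne A\subseteq r(\alpha)\cap r(\beta)$. Its operations are determined by $(\alpha,A,\beta)^*=(\beta,A,\alpha)$ and
\[(\alpha,A,\beta)(\beta\gamma,B,\delta)=(\alpha\gamma,r(A,\gamma)\cap B,\delta).\]
A product is $0$ if the inner words are not comparable or the resulting set is empty. The semilattice $E(S)$ consists of $0$ and the triples $(\alpha,A,\alpha)$.

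A representation of $S$ by partial isometries, with $0\mapsto0$, is \emph{cover-to-join} if it sends each idempotent to the join of the images of any of its finite covers. The tight C*-algebra $C^*_{tight}(S)$ is the universal C*-algebra for these representations \cite[Section 6]{Exel2}.

\section{C*-algebras of labelled spaces}

The following is \cite[Definition 3.1]{BCM2}, which makes sense for any labelled space.

\begin{definition}\label{def:algebra}
$C^*\lspace$ is the universal C*-algebra generated by projections $p_A$, $A\in\B$, and partial isometries $s_a$, $a\in\A$, such that
\begin{enumerate}[(i)]
\item $p_\emptyset=0$, $p_{A\cap B}=p_Ap_B$ and $p_{A\cup B}=p_A+p_B-p_{A\cap B}$;
\item $p_As_a=s_ap_{r(A,a)}$;
\item $s_a^*s_a=p_{r(a)}$, and $s_a^*s_b=0$ for $a\neq b$;
\item $p_A=\sum_{a\in\Lb(A\E^1)}s_ap_{r(A,a)}s_a^*$ for every regular $A$.
\end{enumerate}
Put $s_\alpha=s_{\alpha_1}\cdots s_{\alpha_n}$, with $s_\omega=1$ in the unitization, and $e(\alpha,A)=s_\alpha p_As_\alpha^*$. The \emph{diagonal} $\Delta$ is the C*-subalgebra generated by the $e(\alpha,A)$. We denote by $\fA$ the universal C*-algebra for (i)--(iii) alone, and by $\fD$ its diagonal.
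\end{definition}

Both algebras carry a \emph{gauge action} of the circle, which fixes $p_A$ and multiplies $s_a$ by $z$.

By induction on length, relations (i)--(iii) give $p_As_\alpha=s_\alpha p_{r(A,\alpha)}$, and $s_\alpha^*s_\alpha=p_{r(\alpha)}$ for $\alpha\ne\omega$. They also give $s_\alpha^*s_\beta=0$ when $\alpha,\beta$ are not comparable. Hence the elements $s_\alpha p_As_\beta^*$ span a dense $*$-subalgebra, and
\begin{equation}\label{eq:e}
e(\alpha,A)=e(\alpha,A\cap r(\alpha)),\qquad e(\alpha,A)\,e(\alpha\gamma,B)=e(\alpha\gamma,r(A,\gamma)\cap B).
\end{equation}
The product of two of these elements with non-comparable words is $0$. So they are commuting projections with dense span in $\fD$. For $d\in\fD$, the elements $s_\alpha ds_\alpha^*$ and $s_\alpha^*ds_\alpha$ lie in $\fD$, and $ds_\alpha=s_\alpha(s_\alpha^*ds_\alpha)$. Finally,
\begin{equation}\label{eq:coherent}
p_{r(A,\alpha)}p_{r(B,\alpha)}=s_\alpha^*p_As_\alpha p_{r(B,\alpha)}=s_\alpha^*p_Ap_Bs_\alpha=p_{r(A\cap B,\alpha)}.
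\end{equation}
None of this requires the space to be weakly left-resolving.

\section{Paths of prime filters}

A filter $x$ in $\B$ is \emph{prime} if $A\cup B\in x$ implies that $A\in x$ or $B\in x$. An example is $x_v=\{A\mid v\in A\}$, for a vertex $v\in\bigcup\B$. We call a prime filter $x$ \emph{coherent} if, for all $A,B,\alpha$,
\[r(A,\alpha)\cap r(B,\alpha)\in x\quad\Longrightarrow\quad r(A\cap B,\alpha)\in x.\]
Let $X$ be the set of coherent prime filters. Then $X^+=X\cup\{\emptyset\}$ is closed in $\{0,1\}^\B$, and each $\wh A=\{x\in X\mid A\in x\}$ is compact and open.

For $x\subseteq\B$ put $f_\alpha(x)=\{A\mid r(A,\alpha)\in x\}$, so that $f_{\alpha\beta}=f_\alpha\circ f_\beta$. Observe that $x\in X^+$ exactly when every $f_\alpha(x)$ is a prime filter or is empty. Thus $f_\alpha$ is a continuous map from $X^+$ to itself.

A \emph{defect} is a set of vertices of the form $(r(A,\alpha)\cap r(B,\alpha))\setminus r(A\cap B,\alpha)$. Write $A\sqsubseteq B$ if $A\setminus B$ is contained in a finite union of defects. In a weakly left-resolving space every prime filter is coherent, and $\sqsubseteq$ is ordinary inclusion.

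\begin{lemma}\label{lem:defect}
$\wh A\subseteq\wh B$ if and only if $A\sqsubseteq B$.
\end{lemma}

\begin{proof}
Let $K$ be the compact space of all prime filters containing $A$ but not $B$. The filters $x_v$ with $v\in A\setminus B$ are dense in $K$. Indeed, if $x\in K$, $C\in x$ and $D\notin x$, then $A\cap C\not\subseteq B\cup D$.

Each triple $(A',B',\alpha)$ determines a clopen subset of $K$, where coherence fails for that triple. This subset contains $x_v$ exactly when $v$ lies in the corresponding defect. Now $\wh A\subseteq\wh B$ means that these clopen sets cover $K$. By compactness and density, this happens if and only if finitely many of them together contain all $x_v$ with $v\in A\setminus B$.
\end{proof}

\begin{definition}
A \emph{filter path} $\xi$ consists of a finite or infinite word $\alpha$ and elements $\xi_n\in X^+$, one for each integer $0\le n\le|\alpha|$, such that
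\[r(\alpha_n)\in\xi_n\quad\text{and}\quad\xi_{n-1}=f_{\alpha_n}(\xi_n)\qquad(n\geq1).\]
If $\alpha=\omega$ we require $\xi_0\neq\emptyset$. Let $\Pa$ be the set of filter paths, and identify $X$ with those of length $0$. For $\beta\in\A^*$, the \emph{cylinder} $Z(\beta,A)$ is the set of $\xi\in\Pa$ whose word begins with $\beta$ and which satisfy $A\in\xi_{|\beta|}$.
\end{definition}

By induction, $r(\alpha_{1,n})\in\xi_n$ for $n\ge1$. Hence
\begin{equation}\label{eq:Z}
Z(\beta,A)=Z(\beta,A\cap r(\beta)),\qquad Z(\beta,A)\cap Z(\beta\gamma,B)=Z(\beta\gamma,r(A,\gamma)\cap B).
\end{equation}
Cylinders with non-comparable words are disjoint. The cylinders cover $\Pa$ and separate its points. We give $\Pa$ the weakest topology in which they are clopen. It induces on $X$ the topology already defined.

The \emph{shift} $\sigma:\Pa\setminus X\to\Pa$ deletes $\alpha_1$ and $\xi_0$. Conversely, let $\beta\ne\omega$ and $r(\beta)\in\xi_0$. Define $\beta\xi$ by putting $\beta$ in front of the word of $\xi$, and the sets $f_{\beta_{i+1,|\beta|}}(\xi_0)$, $0\le i<|\beta|$, in front of its filters. This is a filter path, because $r(\beta)\subseteq r(\beta_{i,|\beta|})$ for $1\le i\le|\beta|$. The map
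\begin{equation}\label{eq:glue}
Z(\omega,r(\beta))\longrightarrow Z(\beta,r(\beta)),\qquad\xi\longmapsto\beta\xi,
\end{equation}
is a bijection with inverse $\sigma^{|\beta|}$. It carries $Z(\gamma,A\cap r(\beta\gamma))$ onto $Z(\beta\gamma,A)$. By \eqref{eq:Z} it therefore matches the cylinders contained in its domain with those contained in its range, and so it is a homeomorphism. We also put $\omega\xi=\xi$.

A set $W\subseteq\Pa$ is \emph{invariant} if $\xi\in W\Leftrightarrow\sigma(\xi)\in W$ for all $\xi\in\Pa\setminus X$. For such a set,
\begin{equation}\label{eq:meet}
Z(\beta,A)\cap W\neq\emptyset\quad\Longleftrightarrow\quad Z(\omega,A\cap r(\beta))\cap W\ne\emptyset.
\end{equation}

\section{Representations}

On $\ell^2(\Pa)$, let $P_A$ be the projection onto $\ell^2(Z(\omega,A))$. Let $S_a\delta_\xi=\delta_{a\xi}$ if $r(a)\in\xi_0$, and $S_a\delta_\xi=0$ otherwise. Relation (i) holds because $\xi_0$ is prime or empty. Relation (ii) holds because $(a\xi)_0=f_a(\xi_0)$, and (iii) follows from \eqref{eq:glue}. We obtain a representation $\pi$ of $\fA$ in which $e(\beta,A)$ is the projection onto $\ell^2(Z(\beta,A))$.

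\begin{proposition}\label{prop:D}
There is an isomorphism $\fD\cong C_0(\Pa)$ taking $e(\beta,A)$ to $1_{Z(\beta,A)}$. In particular, the cylinders are compact.
\end{proposition}

\begin{proof}
Each $\xi\in\Pa$ gives a character $\varphi_\xi(d)=\langle\pi(d)\delta_\xi,\delta_\xi\rangle$ of $\fD$, with $\varphi_\xi(e(\beta,A))=1_{Z(\beta,A)}(\xi)$. The map $\xi\mapsto\varphi_\xi$ is a homeomorphism onto its image, so we only have to prove that it is surjective.

Given a character $\varphi$, put $x^\beta=\{A\mid\varphi(e(\beta,A))=1\}$. The functional $d\mapsto\varphi(s_\beta ds_\beta^*)$ is multiplicative on $\fD$, so $x^\beta\in X^+$ by (i) and \eqref{eq:coherent}. The words $\beta$ with $x^\beta\ne\emptyset$ are pairwise comparable, and $r(\beta)\in x^\beta$ for each such $\beta\neq\omega$ by \eqref{eq:e}.

Suppose that $x^{\beta a}\ne\emptyset$. Then $r(a)\in x^{\beta a}$, and the identity $e(\beta,A)e(\beta a,r(a))=e(\beta a,r(A,a))$ gives $x^\beta=f_a(x^{\beta a})$. If $\beta\ne\omega$, this set contains $r(\beta)$, since $r(\beta a)\in x^{\beta a}$. So the non-empty words $\beta$ with $x^\beta\neq\emptyset$ are exactly the non-empty finite beginnings of a single word $\alpha$. If $\alpha=\omega$, then $x^\omega\ne\emptyset$ because $\varphi\neq0$. Thus $\xi_n=x^{\alpha_{1,n}}$ defines a filter path with $\varphi=\varphi_\xi$.
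\end{proof}

We identify $\fD$ with $C_0(\Pa)$. Reading them off in $\pi$, the maps $d\mapsto s_ads_a^*$ and $d\mapsto s_a^*ds_a$ transport functions along \eqref{eq:glue} and its inverse. For a closed invariant set $W$, let $I_W$ be the ideal of $\fA$ generated by $C_0(\Pa\setminus W)$, and put $\fA_W=\fA/I_W$.

\begin{proposition}\label{prop:ideals}
\begin{enumerate}[(i)]
\item $I_W\cap\fD=C_0(\Pa\setminus W)$, so the diagonal of $\fA_W$ is $C_0(W)$.
\item Every gauge-invariant ideal of $\fA$ is $I_W$ for a unique closed invariant set $W$.
\item The ideal generated by the indicator functions of a family of compact open sets is $I_W$, where $W$ is the largest invariant set disjoint from all of them.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The subspace $\ell^2(W)$ reduces $\pi$. The resulting representation vanishes on $I_W$, and its kernel meets $\fD$ in $C_0(\Pa\setminus W)$.

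(ii) Let $I$ be a gauge-invariant ideal, and write $I\cap\fD=C_0(\Pa\setminus W)$ with $W$ closed. Conjugation by $s_a$ and $s_a^*$ shows that $W$ is invariant. Clearly $I_W\subseteq I$.

For $F\subseteq\A$ finite and $n\ge0$, let $\fF_{F,n}$ be the closed span of the elements $s_\mu ds_\nu^*$, where $d\in\fD$ and $\mu,\nu\in F^j$ for some $j\le n$. These C*-algebras form a directed family with dense union in the fixed-point algebra $\fF$ of the gauge action. Put $q_k=\sum_{\alpha\in F^k}s_\alpha s_\alpha^*$ for $0\le k\le n$, put $q_{n+1}=0$, and let $z_k=q_k-q_{k+1}$. The $z_k$ are orthogonal projections with sum $q_0=1$.

Consider $y=s_\mu ds_\nu^*$ as above. For $k<j$ we have $z_ky=yz_k=0$. For $j\le k\le n$ we have $q_ks_\mu=s_\mu q_{k-j}$, and likewise for $\nu$, so $z_k$ commutes with $y$. Also $s_\alpha^*z_kys_\beta\in\fD$ for $\alpha,\beta\in F^k$. Indeed, it equals $(s_\alpha^*z_ks_\alpha)(s_\alpha^*ys_\beta)$, and the second factor lies in $\fD$ when $k\ge j$. Since $z_ky=q_kz_kyq_k$, we get
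\[y=\sum_{k=0}^n\ \sum_{\alpha,\beta\in F^k}s_\alpha\,(s_\alpha^*z_kys_\beta)\,s_\beta^*,\qquad s_\alpha^*z_kys_\beta\in\fD.\]
By linearity and continuity this holds for all $y\in\fF_{F,n}$. If $y\in I$, the terms in parentheses lie in $I\cap\fD$. Thus $I\cap\fF_{F,n}\subseteq I_W$ for all $F$ and $n$, whence $I\cap\fF\subseteq I_W$.

For arbitrary $y\in I$, the average of $y^*y$ over the gauge action lies in $I\cap\fF\subseteq I_W$. Averaging is faithful on $\fA_W$, so $y\in I_W$. Uniqueness follows from (i).

(iii) The complement of $W$ is open by \eqref{eq:glue}, and $I_W$ contains the given functions. The ideal they generate is gauge-invariant, so it is $I_{W'}$ for a closed invariant set $W'$ disjoint from the given sets. Then $W'\subseteq W$, so $I_W\subseteq I_{W'}$.
\end{proof}

For $W$ closed and invariant, let
\[G_W=\{(\xi,m-n,\eta)\in W\times\mathbb Z\times W\mid\sigma^m(\xi)=\sigma^n(\eta)\}\]
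be the Renault--Deaconu groupoid of $\sigma$ \cite{Ren}. It is Hausdorff and \'etale. It has a basis of compact open bisections $\{(\alpha\xi,|\alpha|-|\beta|,\beta\xi)\mid\xi\in U\}$, where $U\subseteq W$ is compact open and $\alpha\xi,\beta\xi$ are defined on $U$.

\begin{proposition}\label{prop:groupoid}
$\fA_W\cong C^*(G_W)\cong C^*_r(G_W)$, by isomorphisms that are the identity on $C_0(W)$.
\end{proposition}

\begin{proof}
In either groupoid algebra, the indicator functions of $Z(\omega,A)\cap W$ and of $\{(a\xi,1,\xi)\mid\xi\in Z(\omega,r(a))\cap W\}$ satisfy (i)--(iii). The resulting homomorphism on $\fA$ restricts to the restriction map $C_0(\Pa)\to C_0(W)$. It is onto, as $s_\alpha1_Us_\beta^*$ gives the basic bisection above. It is equivariant for the circle action defined by the $\mathbb Z$-coordinate. By Proposition \ref{prop:ideals}, its kernel is $I_W$.
\end{proof}

\section{The diagonal C*-subalgebra}

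Let $\Omega\subseteq\Pa$ consist of all infinite filter paths, together with the finite ones whose last filter contains no regular set.

\begin{theorem}\label{thm:diagonal}
For every labelled space, $\Omega$ is closed and invariant, and $C^*\lspace=\fA_\Omega\cong C^*(G_\Omega)$. In particular $\wh\Delta$ is homeomorphic to $\Omega$, with $s_\alpha p_As_\alpha^*$ corresponding to the indicator function of $Z(\alpha,A)\cap\Omega$.
\end{theorem}

\begin{proof}
Let $A$ be regular. A filter path of positive length lies in $Z(\omega,A)$ exactly when it lies in $Z(a,r(A,a))$ for some $a\in\Lb(A\E^1)$. So the difference of the two sides of relation (iv), computed in $\fD$, is the indicator function of $\wh A\subseteq X$. The largest invariant set disjoint from all these sets is $\Omega$. Now apply Propositions \ref{prop:ideals} and \ref{prop:groupoid}.
\end{proof}

Without normality, different sets can have the same projection. The next result says exactly when this happens.

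\begin{proposition}\label{prop:konig}
We have $p_A\le p_B$ in $C^*\lspace$ if and only if both of the following hold:
\begin{enumerate}[(a)]
\item for each $\alpha\in\A^*$ there is a regular $D$ with $r(A,\alpha)\sqsubseteq r(B,\alpha)\cup D$;
\item $r(A,\alpha)\sqsubseteq r(B,\alpha)$ for all but finitely many $\alpha\in\A^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem \ref{thm:diagonal}, the inequality says that $N=Z(\omega,A)\setminus Z(\omega,B)$ is disjoint from $\Omega$. Consider the compact sets $K_\alpha=\wh{r(A,\alpha)}\setminus\wh{r(B,\alpha)}$. The finite filter paths in $N$ are the $\alpha x$ with $x\in K_\alpha$. None of them is in $\Omega$ if and only if each $K_\alpha$ is covered by the sets $\wh D$ with $D$ regular. By compactness and Lemma \ref{lem:defect}, this is (a).

Assume (a). Since $f_a(K_{\alpha a})\subseteq K_\alpha$, the words with $K_\alpha\ne\emptyset$ form a tree. It is finitely branching, because $K_\alpha\subseteq\wh D$ and $K_{\alpha a}\ne\emptyset$ force $a\in\Lb(D\E^1)$. Condition (b) says that the tree is finite. By K\"onig's lemma, this means that it has no infinite branch. An infinite filter path in $N$ gives an infinite branch. Conversely, along an infinite branch $\alpha$ the non-empty compact sets $K_{\alpha_{1,n}}$ have non-empty inverse limit, and a point of this limit is an infinite filter path in $N$.
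\end{proof}

We call $A$ \emph{null} if $p_A=0$ in $C^*\lspace$. Taking $B=\emptyset$ in Proposition \ref{prop:konig} describes the null sets in terms of the labelled space alone.

\begin{corollary}\label{cor:null}
In a weakly left-resolving labelled space, only $\emptyset$ is null.
\end{corollary}

\begin{proof}
Suppose that $A\ne\emptyset$ is null. By (b), there is a longest word $\alpha$ with $r(A,\alpha)\neq\emptyset$. This set consists of sinks, and by (a) it is contained in a regular set, which is impossible.
\end{proof}

\section{The tight spectrum}

The semigroup $S$ is defined only for weakly left-resolving spaces. In general, following the choice made in \cite{COP}, we take the idempotents inside the C*-algebra. Let $\T$ be the tight spectrum of the semilattice of projections $e(\alpha,A)\in\Delta$. This is the semilattice of the sets $Z(\alpha,A)\cap\Omega$, which we call \emph{$\Omega$-cylinders}. By Lemma \ref{lem:abstract} we may regard $\T$ as a closed subset of $\Omega=\wh\Delta$, and
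\begin{equation}\label{eq:test}
\text{an open set meets $\T$ if and only if it contains a non-empty $\Omega$-cylinder.}
\end{equation}
The homeomorphisms \eqref{eq:glue} preserve $\Omega$ and match cylinders, so \eqref{eq:test} shows that $\T$ is invariant.

Nothing has changed in the weakly left-resolving case. There, by \eqref{eq:Z}, \eqref{eq:meet} and Corollary \ref{cor:null}, Lemma \ref{lem:abstract} also applies to $E(S)$, with $(\alpha,A,\alpha)\mapsto Z(\alpha,A)\cap\Omega$. Part (i) of that lemma shows that $\T$ is the tight spectrum of $E(S)$. The embedding of $\wh\Delta$ in the space of filters of $E(S)$ is then the map
\[\Phi(\varphi)=\{(\alpha,A,\alpha)\mid\varphi(s_\alpha p_As_\alpha^*)=1\}\]
of \cite{BCM2}.

\begin{definition}\label{def:cover}
Write $A\preceq B$ if $C\cap r(B,\alpha)$ is non-null whenever $\alpha\in\A^*$ and $C\subseteq r(A,\alpha)$ is non-null. Call $C$ \emph{terminal} if $r(C,a)$ is null for all $a\in\A$. For a finite set $F\subseteq\A$, we say that $(B,F)$ \emph{covers} $A$ if
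\begin{enumerate}[(a)]
\item $r(A,a)\preceq r(B,a)$ for all $a\in\A\setminus F$, and
\item $C\cap B$ is non-null for every non-null terminal $C\subseteq A$.
\end{enumerate}
\end{definition}

In a weakly left-resolving space, $A\preceq B$ says that no set $r(A,\alpha)\setminus r(B,\alpha)$ contains a non-empty member of $\B$. Condition (b) then says that $A\setminus B$ contains no non-empty member of $\B$ consisting of sinks.

Consider the compact open sets
\[N(A,B,F)=Z(\omega,A)\setminus\Big(Z(\omega,B)\cup\bigcup_{a\in F}Z(a,r(a))\Big).\]

\begin{lemma}\label{lem:cover}
\begin{enumerate}[(i)]
\item $A\preceq B$ if and only if $N(A,B,\emptyset)\cap\T=\emptyset$.
\item $(B,F)$ covers $A$ if and only if $N(A,B,F)\cap\T=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:Z}, the $\Omega$-cylinders inside $Z(\omega,A)$ are the sets $Z(\alpha,C)\cap\Omega$ with $C\subseteq r(A,\alpha)$. By \eqref{eq:meet}, such a set is non-empty exactly when $C$ is non-null. It is disjoint from $Z(\omega,B)$ exactly when $C\cap r(B,\alpha)$ is null. Now use \eqref{eq:test}.

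(ii) Put $N=N(A,B,F)$. Its elements of positive length are the $a\xi$ with $a\notin F$ and $\xi\in N(r(A,a),r(B,a),\emptyset)$. By (i) and invariance, condition (a) says that $N\cap\T\subseteq X$. We may therefore assume (a).

If (b) fails for $C$, then $Z(\omega,C)\cap\Omega$ is non-empty, consists of paths of length $0$, and is disjoint from $Z(\omega,B)$. It lies in $N$, so $N$ meets $\T$.

Conversely, suppose that $N$ meets $\T$. Then $N$ contains a non-empty $\Omega$-cylinder $Z(\alpha,C)\cap\Omega$ with $C\subseteq r(A,\alpha)$. But $N$ contains no non-empty $\Omega$-cylinder with a non-empty word, since that would give a point of $N\cap\T$ outside $X$. Hence $\alpha=\omega$, and $Z(a,r(C,a))\cap\Omega=\emptyset$ for all $a$. So $C$ is a non-null terminal subset of $A$ with $C\cap B$ null, and (b) fails.
\end{proof}

The next theorem extends \cite[Theorem 6.7]{BCM1} to all labelled spaces.

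\begin{theorem}\label{thm:tight}
For every labelled space, $\T$ consists of:
\begin{enumerate}[(i)]
\item the infinite filter paths $\xi$ such that, for all $n$, if $A\in\xi_n$ and $A\preceq B$, then $B\in\xi_n$;
\item the finite filter paths whose last filter $x$ satisfies: if $A\in x$ and $(B,F)$ covers $A$ for some finite $F$, then $B\in x$.
\end{enumerate}
\end{theorem}

\begin{proof}
By invariance, a finite filter path is in $\T$ if and only if its last filter $x$ is. The sets $N(A,B,F)$ with $A\in x$ and $B\notin x$ form a neighbourhood base at $x$ in $\Pa$. Indeed, $x$ is prime, and every cylinder with a non-empty word lies in some $Z(a,r(a))$. Since $\T$ is closed, (ii) follows from Lemma \ref{lem:cover}(ii).

Let $\xi$ be infinite, with word $\alpha$. If $\xi\in\T$, then $\sigma^n(\xi)\in\T$ for all $n$, and the condition in (i) follows from Lemma \ref{lem:cover}(i). Conversely, assume that condition and fix $n\geq1$. The compact sets $N(A,B,\emptyset)\cap\T$, for $A\in\xi_n$ and $B\notin\xi_n$, are non-empty and directed downwards. A point $\eta^n$ of their intersection satisfies $\eta^n_0=\xi_n$. Then $\alpha_{1,n}\eta^n$ is in $\T$. Among the cylinders with words of length at most $n$, it belongs to the same ones as $\xi$. So $\alpha_{1,n}\eta^n\to\xi$, and $\xi\in\T$.
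\end{proof}

We can now give the form of \cite[Theorem 6.9]{BCM2} that needs no hypothesis.

\begin{theorem}\label{thm:relations}
Let $\lspace$ be any labelled space. Let $C^*_t\lspace$ be the universal C*-algebra for relations (i)--(iii) of Definition \ref{def:algebra} together with
\begin{enumerate}
\item[(iv$'$)] $p_A(1-p_B)\big(1-\sum_{a\in F}s_as_a^*\big)=0$ whenever $(B,F)$ covers $A$.
\end{enumerate}
Then the following hold.
\begin{enumerate}[(a)]
\item $C^*_t\lspace=\fA_\T\cong C^*(G_\T)$. It is a quotient of $C^*\lspace$, and the spectrum of its diagonal is $\T$.
\item Let $\{P_A,S_a\}$ satisfy (i)--(iii), with $P_A=0$ exactly for the null sets $A$. If the C*-algebra generated by this family has a gauge action, then it maps onto $C^*_t\lspace$, with $P_A\mapsto p_A$ and $S_a\mapsto s_a$.
\item If the space is weakly left-resolving, then $C^*_t\lspace\cong C^*_{tight}(S)$.
\end{enumerate}
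\end{theorem}

\begin{proof}
(a) The left side of (iv$'$) is the indicator function of $N(A,B,F)$. Let $W$ be the largest invariant set disjoint from $N(A,B,F)$ whenever $(B,F)$ covers $A$. Lemma \ref{lem:cover} gives $\T\subseteq W$. It also shows that $A\preceq B$ if and only if $(B,\emptyset)$ covers $A$. All shifts of a point of $W$ avoid the sets just mentioned, so $W\subseteq\T$ by Theorem \ref{thm:tight}. Now apply Propositions \ref{prop:ideals} and \ref{prop:groupoid}, and recall that $\T\subseteq\Omega$.

(b) By Proposition \ref{prop:ideals}, the algebra is $\fA_W$ for a closed invariant set $W$. By \eqref{eq:meet}, $W$ and $\Omega$ meet the same cylinders. Apply Lemma \ref{lem:abstract} to $W\cup\Omega$ and the traces of the cylinders on it. There is a smallest closed subset meeting all non-empty traces, and it lies in both $W$ and $\Omega$. It must therefore be $\T$. Hence $\T\subseteq W$ and $I_W\subseteq I_\T$.

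(c) A family satisfying (i)--(iii) gives a representation $(\alpha,A,\beta)\mapsto S_\alpha P_AS_\beta^*$ of $S$. Every cover-to-join representation arises in this way, from the images of $(\omega,A,\omega)$ and $(a,r(a),\omega)$. The only relation that is not multiplicative is the one for $p_{A\cup B}$. It holds because, for non-empty $A$ and $B$, the idempotents $(\omega,A,\omega)$ and $(\omega,B,\omega)$ cover $(\omega,A\cup B,\omega)$.

The representation attached to a family is cover-to-join if and only if every character of the image of $\fD$ is tight on $E(S)$. The points of $\Pa$ give distinct filters in $E(S)$, so this says that the spectrum of that image lies in $\T$. Equivalently, the representation of $\fA$ vanishes on $I_\T$.
\end{proof}

The last main result determines when the original relations already suffice.

\begin{theorem}\label{thm:criterion}
For an arbitrary labelled space, the following are equivalent.
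\begin{enumerate}[(1)]
\item The inclusion of $\T$ in $\wh\Delta$ is a homeomorphism.
\item The quotient map $C^*\lspace\to C^*_t\lspace$ is an isomorphism.
\item Every non-zero gauge-invariant ideal of $C^*\lspace$ contains a non-zero $p_A$.
\item Both of the following hold:
\begin{enumerate}[(a)]
\item if $(B,F)$ covers $A$, then $A\sqsubseteq B\cup D$ for some regular $D$;
\item if $A\preceq B$, then $r(A,\alpha)\sqsubseteq r(B,\alpha)$ for all but finitely many $\alpha\in\A^*$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
The two algebras are $\fA_\Omega$ and $\fA_\T$, so (1) and (2) are equivalent by Proposition \ref{prop:ideals}. The kernel of the quotient map is gauge-invariant. It contains no non-zero $p_A$, because $\T$ meets every non-empty $\Omega$-cylinder. By Theorem \ref{thm:relations}(b), it contains every other ideal with these two properties. So (2) and (3) are equivalent.

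Assume (1). If $(B,F)$ covers $A$, then the subset $\wh A\setminus\wh B$ of $N(A,B,F)$ is disjoint from $\Omega$. Each of its points thus contains a regular set. Compactness and Lemma \ref{lem:defect} give (a). If $A\preceq B$, then $p_A\le p_B$ by Lemma \ref{lem:cover}(i), and Proposition \ref{prop:konig} gives (b).

Assume (4), and let $\xi\in\Omega$ have word $\alpha$. We check the conditions of Theorem \ref{thm:tight}. Suppose that $\xi$ is finite with last filter $x$, that $A\in x$, and that $(B,F)$ covers $A$. By (a), $B\cup D\in x$ for some regular $D$. Since $D\notin x$, we get $B\in x$.

Suppose that $\xi$ is infinite, $A\in\xi_n$ and $A\preceq B$. For all $m>n$ we have $r(A,\alpha_{n+1,m})\in\xi_m$. By (b) and Lemma \ref{lem:defect}, $r(B,\alpha_{n+1,m})\in\xi_m$ for large $m$, which means that $B\in\xi_n$. Hence $\xi\in\T$.
\end{proof}

In particular, $\wh\Delta=\T$ whenever $C^*\lspace$ is simple.

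Theorem \ref{thm:criterion} contains the theorem of \cite{BCM2}. In a normal weakly left-resolving space, taking $\alpha=\omega$ and $C=A\setminus B$ shows that $A\preceq B$ implies $A\subseteq B$, which gives (4b). If $(B,F)$ covers $A$, then $r(A\setminus B,a)\subseteq r(A,a)\setminus r(B,a)=\emptyset$ for $a\notin F$. Together with Definition \ref{def:cover}(b), this makes $D=A\setminus B$ regular, which gives (4a).

The theory of normal spaces can in turn be applied to both of our algebras.

\begin{corollary}
For every labelled space, each of $C^*\lspace$ and $C^*_t\lspace$ either equals its diagonal or is isomorphic, preserving diagonals, to the C*-algebra of a left-resolving normal labelled space.
\end{corollary}

\begin{proof}
Let $W$ be $\Omega$ or $\T$. If $W\subseteq X$, all $s_a$ vanish in $\fA_W$. Otherwise take $W$ as vertex set. For each $\xi\in W\setminus X$ draw an edge from $\xi$ to $\sigma(\xi)$, labelled by the first letter of $\xi$. By \eqref{eq:glue}, this labelled graph is left-resolving, and the compact open subsets of $W$ form a normal accommodating family.

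The elements $1_U$ and $s_a$ of $\fA_W$ satisfy (i)--(iii) for this space. If $U$ is regular and emits the set of labels $F$, then $U\setminus\bigcup_{a\in F}Z(a,r(a))$ is a compact open set of sinks. It is therefore empty, and (iv) holds. The resulting surjection onto $\fA_W$ is gauge-equivariant, maps the diagonal onto $C_0(W)$, and kills no non-zero $p_U$. It is injective by Theorem \ref{thm:criterion}(3), applied to the normal space.
\end{proof}

We finish with the modified algebra $\mathcal O$ of Bates, Carlsen and Pask. For a weakly left-resolving space, it is the Cuntz--Pimsner algebra of a correspondence over $\mathfrak C=C^*(1_A\mid A\in\B)\subseteq\ell^\infty(\E^0)$; see \cite[Section 3 and the appendix]{BCP}. It has a gauge action, and it is generated by a family satisfying (i)--(iii) in which $p_A$ is the image of $1_A$. By \cite[Proposition 4.11 and Theorem 6.4]{Kat1}, $\mathfrak C$ embeds in $\mathcal O$, and every non-zero gauge-invariant ideal of $\mathcal O$ meets $\mathfrak C$ non-trivially.

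\begin{corollary}\label{cor:BCP}
For a weakly left-resolving space, the spectrum of the diagonal of $\mathcal O$ contains $\T$. It equals $\T$ if and only if $A\preceq B$ implies $A\subseteq B$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:relations}(b) and its proof, $\mathcal O=\fA_W$ with $W\supseteq\T$. Equality holds if and only if $\mathcal O\to\fA_\T$ is injective, that is, injective on $\mathfrak C$. The algebra $\mathfrak C$ is an inductive limit of finite-dimensional algebras whose minimal projections have the form $1_{A\setminus B}$. By Lemma \ref{lem:cover}(i), such a projection vanishes in $\fA_\T$ exactly when $A\preceq B$.
\end{proof}

\section{Examples}

We begin with two classes in which normality is not needed.

\begin{proposition}\label{prop:classes}
We have $\wh\Delta=\T$ in each of the following cases.
\begin{enumerate}[(i)]
\item The labelled graph is finite, strongly connected and left-resolving, and $\B$ is any accommodating family.
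\item The vertex set is a one-sided subshift $\Lambda$ over a finite alphabet, each $ay\in\Lambda$ emits one edge, labelled $a$, with range $y$, and $\B$ is the smallest accommodating family.
\end{enumerate}
\end{proposition}

\begin{proof}
Both labelled graphs are left-resolving, with a finite alphabet and no sinks. So every member of $\B$ is regular, and (4a) holds. For (4b) it is enough to show that $A\preceq B$ fails whenever there is a vertex $v\in A\setminus B$.

(i) Choose a minimal non-empty $C\in\B$ and a path, with label $\alpha$, from $v$ to some $u\in C$. No other path labelled $\alpha$ ends at $u$, so $u\in r(A,\alpha)\setminus r(B,\alpha)$. Minimality gives $C\subseteq r(A,\alpha)$ and $C\cap r(B,\alpha)=\emptyset$.

(ii) The members of $\B$ are the finite unions of finite intersections of the sets $r(\beta)=\{y\mid\beta y\in\Lambda\}$, $\beta\ne\omega$. Hence $B\subseteq r(\beta^1)\cup\dots\cup r(\beta^k)$ for some words with $\beta^jv\notin\Lambda$. Since $\Lambda$ is closed, a long enough beginning $\alpha$ of $v$ satisfies $r(\beta^j\alpha)=\emptyset$ for all $j$. Then $r(B,\alpha)=\emptyset\ne r(A,\alpha)$.
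\end{proof}

Part (ii) is close in spirit to the descriptions of the Carlsen--Matsumoto algebra in \cite{Sta1,ES}, which use other inverse semigroups. The next two examples show that neither condition in Theorem \ref{thm:criterion}(4) can be dropped.

\begin{example}\label{ex:one}
Take two vertices $u,v$, with a loop labelled $a$ at each and a loop labelled $b$ at $v$. The smallest accommodating family is $\B=\{\emptyset,\{v\},\{u,v\}\}$. All its members are regular, so (4a) holds. However, $\{u,v\}\preceq\{v\}$, while $r(\{u,v\},a^n)\setminus r(\{v\},a^n)=\{u\}$ for all $n$. So (4b) fails. Here $X=\{x_u,x_v\}$, and $\T$ is the Cantor set $\{a,b\}^{\mathbb N}$ of infinite paths at $x_v$. The space $\wh\Delta$ has one more point, the infinite path at $x_u$, and this point is isolated. Thus the two spaces are not homeomorphic. By Corollary \ref{cor:BCP}, the algebra $\mathcal O$ does not give $\T$ either.
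\end{example}

\begin{example}
Take a single edge from $u$ to $v$, labelled $a$, with the same family $\B$. Now $\preceq$ is inclusion, so (4b) holds. The pair $(\{v\},\{a\})$ covers $\{u,v\}$, but only $\emptyset$ is regular, so (4a) fails. We find $\wh\Delta=\{x_u,x_v,ax_v\}$ and $\T=\{x_v,ax_v\}$.
\end{example}

\begin{example}
Finiteness is needed in Proposition \ref{prop:classes}(i). On $\E^0=\{0,1,2,\dots\}$, draw edges $n\to n+1$ labelled $a$ and $n+1\to n$ labelled $b$. This graph is strongly connected and left-resolving. Its smallest accommodating family consists of $\emptyset$ and the sets $[n,\infty)$. Relative ranges of non-empty members are non-empty, and any two non-empty members meet. So $A\preceq B$ for all non-empty $A,B$. The words $a^n$ show that (4b) fails for $A=[0,\infty)$ and $B=[1,\infty)$.
\end{example}

\begin{example}
For a space that is not weakly left-resolving, take edges $u\to w$ and $v\to w$ labelled $a$, a loop at $u$ labelled $b$, and $\B$ the power set of $\{u,v,w\}$. The only non-empty defect is $\{w\}$, so $X=\{x_u,x_v\}$. The null sets are the subsets of $\{v,w\}$, and $\wh\Delta=\T$ is the single infinite path at $x_u$.
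\end{example}

Finally, in the compact metrizable case, the inclusion $\T\subseteq\wh\Delta$ is the only general relation between the two spaces, apart from the fact that one is empty only if the other is.

\begin{theorem}
Let $K$ be a compact metrizable zero-dimensional space, and let $L\subseteq K$ be closed and non-empty. There is a left-resolving labelled space, with countable graph, one letter, and no sinks or sources, together with a homeomorphism $\wh\Delta\to K$ taking $\T$ onto $L$.
\end{theorem}

\begin{proof}
A non-empty closed subset of a zero-dimensional separable metrizable space is a retract \cite[Theorem 7.3]{Kec}. Fix a retraction $\rho:K\to L$. Let $\mathcal U$ be the lattice of clopen sets $U\subseteq K$ with $\rho(U)\subseteq U$.

If $y\notin\{k,\rho(k)\}$, choose a clopen set $O$ containing $k$ and $\rho(k)$ but not $y$. Then $O\cap\rho^{-1}(O)$ belongs to $\mathcal U$ and contains $k$ but not $y$. Therefore
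\begin{equation}\label{eq:retract}
\bigcap\{U\in\mathcal U\mid k\in U\}=\{k,\rho(k)\}.
\end{equation}
Two distinct points cannot be images of each other under $\rho$, so $\mathcal U$ separates points. If $x$ is a prime filter in $\mathcal U$, the sets $U\setminus U'$ with $U\in x$ and $U'\notin x$ are compact, non-empty and directed downwards, so they have a common point. It follows that $k\mapsto\{U\in\mathcal U\mid k\in U\}$ is a homeomorphism from $K$ onto the space of prime filters of $\mathcal U$.

Let $\E^0$ be a countable dense subset of $K$, with one loop labelled $a$ at each vertex. The family $\B=\{U\cap\E^0\mid U\in\mathcal U\}$ is accommodating, and it is isomorphic to $\mathcal U$ as a lattice. All its members are regular, and $f_a$ is the identity. So $\Omega$ consists of the constant infinite filter paths. Thus $\Omega\cong K$, and the $\Omega$-cylinders correspond to the members of $\mathcal U$.

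The closed set $L$ meets every non-empty $U\in\mathcal U$. By \eqref{eq:retract} and compactness, any closed set with this property contains every point of $L$. Lemma \ref{lem:abstract}(i) gives $\T=L$.
\end{proof}

\end{document}
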